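\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\frg}{\mathfrak g}\newcommand{\frh}{\mathfrak h}\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}\newcommand{\frt}{\mathfrak t}\newcommand{\fru}{\mathfrak u}
\newcommand{\sH}{\mathsf H}\newcommand{\sE}{\mathsf E}
\newcommand{\alg}{{\rm alg}}\newcommand{\sm}{{\rm sm}}\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbb L}}
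\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Homomorphisms and extensions for the functors $\cF^G_P$]{On homomorphisms and extensions between the locally analytic representations $\cF^G_P(M,V)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $p$-adic reductive group $G$ we determine all homomorphisms between Orlik--Strauch representations with algebraic weights. We show that the functor $\cF^G_P$ is fully faithful in every cohomological degree, Ext-groups being taken over the distribution algebra of $G$, and we find the exact condition under which this persists with a smooth argument. The main tool is a geometric lemma valid for all weights. We also remove the restrictions on $p$ from the irreducibility theorem of Orlik and Strauch.
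\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{OS2,OS3} Orlik and Strauch attach a locally analytic representation $\cF^G_P(M,V)$ of a $p$-adic reductive group $G$ to a module $M$ in a parabolic BGG category $\cO^P$ and a smooth representation $V$ of the Levi subgroup $L_P$. For split $G$, Orlik \cite[Thm.~1]{O2} showed that the contravariant functor $M\mapsto\cF^G_P(M):=\cF^G_P(M,\mathbf 1)$ is fully faithful on the subcategory $\cO^P_\alg$ of modules with algebraic weights. The Ext-groups of \cite{O2} are formed inside categories generated by the image of the functor.

We extend this theorem to arbitrary $V$ and to the groups
$$\Ext^n_G(\Pi_2,\Pi_1):=\Ext^n_{D(G)}(\Pi_1',\Pi_2'),$$
formed among all modules over the distribution algebra. For admissible representations and $n=1$ these classify all admissible extensions \cite[Lemme 2.1.1]{Br2}. Throughout, $G$ is any connected reductive group, $p$ is any prime, and $P,Q$ are standard parabolic subgroups.

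We begin with homomorphisms. For a simple root $\alpha$ let $P_\alpha$ be the smallest standard parabolic subgroup whose Levi subgroup contains $\alpha$, and $P^\alpha$ the largest one whose Levi subgroup does not. Smooth unnormalized induction is denoted by $i$.

\vskip8pt
{\bf Theorem 1.} {\it Let $M_1\in\cO^P_\alg$, $M_2\in\cO^Q_\alg$, and let $V_1,V_2$ be smooth representations of $L_P,L_Q$ of countable dimension. Put
$$\sH=\Hom_\frg(M_1,M_2),\qquad \sE=\Hom_G(i^G_QV_2,i^G_PV_1).$$
Let $\sH_\alpha\subset\sH$ consist of the maps whose image is locally finite under $\Lie(P_\alpha)$, and let $\sE^\alpha\subset\sE$ consist of the operators induced from $P^\alpha$. Then, inside $\sH\ot\sE$,
$$\Hom_G\big(\cF^G_Q(M_2,V_2),\cF^G_P(M_1,V_1)\big)=\bigcap_{\alpha:\ P,Q\subset P^\alpha}\big(\sH_\alpha\ot\sE+\sH\ot\sE^\alpha\big).$$
In particular, $\cF^G_P(-,V)$ is fully faithful on $\cO^P_\alg$ if and only if $\End_G(i^G_PV)=K$.}
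\vskip8pt

For the higher degrees we take $V_1,V_2$ admissible of finite length. The dual of $\cF^G_P(M,V)$ is the derived base change of $V'\ot M$ from the subring $D(\frg,P)$ to $D(G)$. For $P=Q$ this gives comparison maps
$$c^n:\Ext^n_{D(\frg,P)}(V_1'\ot M_1,V_2'\ot M_2)\longrightarrow\Ext^n_G\big(\cF^G_P(M_2,V_2),\cF^G_P(M_1,V_1)\big).$$

\vskip8pt
{\bf Theorem 2.} {\it Let $M_1\in\cO^P_\alg$ and $M_2\in\cO^Q_\alg$. If $P\subset Q$, then for all $n$
$$\Ext^n_G\big(\cF^G_Q(M_2),\cF^G_P(M_1)\big)\cong\bigoplus_{i+j=n}\Ext^j_\frg(M_1,M_2)\ot\Lambda^i\big(X^*(L_P)\ot K\big),$$
and otherwise these groups vanish. If $P=Q$ and $V_1=V_2=\mathbf 1$, all $c^n$ are bijective.}
\vskip8pt

The case $n=0$, $P=Q$, $G$ split is Orlik's theorem. The case $n=1$ shows that every extension between such representations comes from $\cO^P$ (Corollary \ref{extclosed}).

Theorem 2 is a special case of a geometric lemma. Let $w$ run through representatives of $P\backslash G/Q$ normalizing the maximal split torus, with $1$ representing $PQ$. Put
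\begin{gather*}
P_w=P\cap{}^wQ,\qquad L_w=L_P\cap{}^wL_Q,\qquad \delta_w=\big|\det\big(\Ad\mid\Lie P/\Lie P_w\big)\big|_L,\\
V_{1,w}=(V_1)_{L_P\cap{}^wU_Q^-},\qquad V_{2,w}=\delta_w\ot({}^wV_2)_{U_P\cap{}^wL_Q},\qquad E^j_w=\Ext^j_\frg(M_1,{}^wM_2).
\end{gather*}
The groups $\Ext^i_{L_w}(V_{2,w},V_{1,w})$, formed among smooth representations, are the terms of the classical geometric lemma for $\Ext^i_G(i^G_QV_2,i^G_PV_1)$.

\vskip8pt
{\bf Theorem 3.} {\it Let $M_1\in\cO^P$ and $M_2\in\cO^Q$ have arbitrary weights, and let $V_1,V_2$ be admissible of finite length.

{\rm a)} The groups $\Ext^n_G(\cF^G_Q(M_2,V_2),\cF^G_P(M_1,V_1))$ are finite-dimensional. They are the abutment of a spectral sequence whose first page is $\bigoplus_w\cE^n_w$ in total degree $n$. Each $E^j_w$ is a finite-dimensional smooth $L_w$-representation, and there are spectral sequences
$$\Ext^i_{L_w}\big((E^j_w)^*\ot V_{2,w},V_{1,w}\big)\Longrightarrow\cE^{i+j}_w.$$

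{\rm b)} If $M_1\in\cO^P_\alg$ and $M_2\in\cO^Q_\alg$, then
$\cE^n_w\cong\bigoplus_{i+j=n}E^j_w\ot\Ext^i_{L_w}(V_{2,w},V_{1,w})$.

{\rm c)} Let $P=Q$. The maps $c^n$ are bijective for all $n$ and all $M_1,M_2\in\cO^P_\alg$ if and only if $\Ext^*_{L_w}(V_{2,w},V_{1,w})=0$ for all $w\ne1$.}
\vskip8pt

For algebraic weights, b) is a closed formula whenever only one double coset contributes. When several contribute, the first spectral sequence need not degenerate (Remark \ref{nondeg}). We do not determine its differentials, apart from the answer in degree $0$ given by Theorem 1.

To prove these results we regard $\cF^G_Q(M_2,V_2)$ as a sheaf on $G/Q$. Its Lie algebra homology with coefficients in $M_1$ is an equivariant $\ell$-sheaf in the sense of Bernstein and Zelevinsky \cite{BZ}. The stalks differ from the duals of the $E^j_w$ by a space that reflects convergence problems for $p$-adic Liouville weights. We do not compute this space. We show that every nonzero polynomial in a suitable torus element acts bijectively on it, so that smooth representations of finite length do not see it.

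The sheaf description also gives the following.

\vskip8pt
{\bf Theorem 4.} {\it Let $M\in\cO^P$ be absolutely simple as a $\frg$-module, and suppose that $M$ is not locally finite under the Lie algebra of any parabolic subgroup $R\supsetneq P$. Let $V$ be an irreducible admissible smooth representation of $L_P$. Then $\cF^G_P(M,V)$ is topologically irreducible, for every prime $p$.}
\vskip8pt

We now compare with earlier work. Homomorphisms out of irreducible objects were studied through Jacquet modules in \cite{OSch,Br1}. For general smooth arguments, \cite[Prop.~4.1.2]{O2} describes homomorphisms in terms of certain quotients of smooth inductions which are not determined there. Extensions of locally analytic principal series were studied by Kohlhaase \cite{K} and Schraen \cite{Sch}, and the passage to smooth Ext-groups through Lie algebra cohomology goes back to \cite{ST3}.

The closest results are those of Qian \cite[Prop.~4.7]{Q} and of Breuil and Qian \cite[\S\S4.4--4.5]{BQ}. For ${\rm GL}_n$ and algebraic weights they use the Bruhat filtration to construct spectral sequences of the kind in Theorem 3 a), taking for $M_1$ a generalized Verma module, and they prove finite-dimensionality \cite[Thm.~4.5.16]{BQ}. In that setting the shape of Theorem 3 a) is theirs, and part of Theorem 2 should be accessible from their results by d\'evissage. To our knowledge the following are new: Theorem 1, the treatment of arbitrary groups and weights, the general splitting in Theorem 3 b), and the equivalence in Theorem 3 c).

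Theorem 4 was proved in \cite{OS2,OS3} for split groups, and in \cite{AH} for general groups, assuming $p>2$ in types $B,C,F_4$ and $p>3$ in type $G_2$. Ardakov and Schmidt \cite{ArS} treat all $p$ for modules attached to smooth Schubert varieties that satisfy further geometric conditions. We keep the strategy of \cite{OS2}, which is to show that twists of Banach completions of $M$ are simple and non-isomorphic. The computations with structure constants are replaced by the Bruhat decomposition and a compactness argument.

\vskip8pt
{\it Notation and conventions.} Let $L\subset K$ be finite extensions of $\mathbb Q_p$. All representations have coefficients in $K$, and $G$ is the group of $L$-points of a connected reductive $L$-group, viewed as a locally $L$-analytic group. We fix a maximal split torus $S$ and a minimal parabolic subgroup containing it. Standard parabolic subgroups are written $P=L_PU_P$, with opposite radical $U_P^-$, and $X^*(L_P)$ is the group of $L$-rational characters. We let $G_0$ be the stabilizer of a special point in the apartment of $S$, so that $G=G_0P$, and put $P_0=G_0\cap P$. Gothic letters denote Lie algebras tensored with $K$.

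We write $E^*$ for the algebraic and $E'$ for the continuous dual. Smooth representations carry the finest locally convex topology. We put ${}^gH=gHg^{-1}$, and ${}^gE$ is the module $E$ with action composed with $\Ad(g^{-1})$. The algebra $D^\infty(H)$ is the quotient of $D(H)$ dual to the locally constant functions. Left and right modules are identified by the antipode. Standard facts on smooth representations \cite{BZ,Cas,Re} hold over $K$ by extension of scalars.

\section{Recollections on the categories $\cO^P$ and the functors $\cF^G_P$}

Most of this section is known in various degrees of generality \cite{OS2,OS3,AgS,AH}. We include proofs since we need derived versions.

\subsection{The categories $\cO^P$ and $\cO^P_\alg$}

A {\it $(\frg,P)$-module} is a union of finite-dimensional locally analytic $P$-representations, together with an action of $\frg$ which extends the derived action of $\frp$ and satisfies $\gamma x\gamma^{-1}=\Ad(\gamma)x$ for $\gamma\in P$, $x\in\frg$. Those that are finitely generated over $U(\frg)$ form the category $\cO^P$. Those on which, moreover, $P$ acts algebraically form $\cO^P_\alg$. For split $G$ this is the category $\cO^\frp_\alg$ of \cite{O2}. As $U(\frg)$ is noetherian, every object has a resolution by modules $M(Z)=U(\frg)\ot_{U(\frp)}Z$ with $Z$ a finite-dimensional $P$-representation, which can be taken algebraic for objects of $\cO^P_\alg$.

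Fix a cocharacter $\nu_P$ of $S$ which is central in $L_P$ and has positive weights on $\fru_P$. Put $z_P=\nu_P(p)$ and $h_P=d\nu_P(1)$. On $M(Z)$, hence on every object of $\cO^P$, the element $h_P$ is locally finite with finite-dimensional generalized eigenspaces.

For $g\in G$ let $R(g)$ be the smallest standard parabolic subgroup containing $P$, $Q$ and $g$.

\begin{lemma}\label{locfin}
If $I\in\cO^Q$ is locally finite under $\Ad(g^{-1})\frp$, it is locally finite under $\Lie R(g)$. If $I\in\cO^Q_\alg$ is locally finite under $\Lie R$ for a parabolic subgroup $R\supset Q$, the action of $Q$ extends uniquely so that $I\in\cO^R_\alg$.
\end{lemma}

\begin{proof}
The elements of $\frg$ acting locally finitely on a finitely generated module form a subalgebra \cite[Cor.~2.7]{Fe}. The subalgebra generated by $\Lie Q$ and $\Ad(g^{-1})\Lie P$ is $\Lie R$ for a standard parabolic subgroup $R$. Since ${}^gR\supset P$ is standard and conjugate to $R$, it equals $R$. So $g\in R$ and $P\subset R$. The second assertion holds because the weights of a maximal torus of $Q$ on $I$ are algebraic, cf.\ \cite[3.2]{OS2}.
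\end{proof}

\subsection{The functors $\cF^G_P$ as sheaves}

Let $H$ be $G$ or $P$, and let $\frh$ act on functions by differentiating right translations. For a finitely generated $U(\frh)$-module $M$ we have the sheaf $\Sol_M(\Omega)=\Hom_\frh(M,C^{an}(\Omega))$ on $H$. Evaluation at $1$ embeds its stalk at $1$ into $M^*$. Call the image $M^\dagger$.

Choose a Lie lattice $\frh_0\subset\frh$, and let $U_n\subset U(\frh)$ be the $O_K$-algebra generated by $p^n\frh_0$. It is noetherian. Let $M_0\subset M$ be a finitely generated $O_K$-module generating $M$. By Taylor's formula and the estimate $|p|^k\le|k!|\le1$,
\begin{equation}\label{dagger}
M^\dagger=\{\varphi\in M^*\mid\varphi\text{ is bounded on }U_nM_0\text{ for some }n\}.
\end{equation}

\begin{lemma}\label{flat}
The functor $M\mapsto M^\dagger$ is exact, $D(H)$ is flat over $U(\frh)$, and $D(H_0)\ot_{U(\frh)}M=\Sol_M(H_0)'$ for every compact open subgroup $H_0$.
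\end{lemma}

\begin{proof}
Let $N\subset M$ and $\varphi\in N^\dagger$. Since $N\cap U_nM_0$ is finitely generated over $U_n$, the form $\varphi$ is bounded on it for $n\gg0$. By Hahn--Banach it extends to an element of $M^\dagger$. This gives exactness.

Let $F_\bullet\to M$ be a resolution by finitely generated free modules. Then $\Sol_{F_\bullet}$ resolves $\Sol_M$, and this remains true for sections over the profinite set $H_0$. An exact complex of spaces of compact type is strict, so its dual is exact. That dual is $D(H_0)\ot_{U(\frh)}F_\bullet\to\Sol_M(H_0)'$. Finally $D(H)$ is a direct sum of translates of $D(H_0)$.
\end{proof}

For $M\in\cO^P$ and a smooth $L_P$-representation $V$ of countable dimension, put
$$\cF^G_P(M,V)=\{\varphi\in\Hom_\frg(M,C^{an}(G,V))\mid\varphi(m)(g\gamma)=\gamma^{-1}\varphi(\gamma m)(g)\ \ \forall\gamma\in P\},$$
with $G$ acting by left translation. If $M=M(Z)/\mathfrak d$, this is the closed subspace of $\Ind^G_P(Z'\ot V)$ annihilated by $\mathfrak d$, which is the definition of \cite{OS2}. It is of compact type.

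The same formula defines a sheaf on $G/P$. Equivalently, $\cF^G_P(M,V)$ is a $C^\infty(G/P)$-module, and this structure commutes with $\frg$. Put $\varphi_g(m)=\varphi(m)(g)$. Then $\varphi\mapsto\varphi_g$ identifies
\begin{equation}\label{stalk}
\text{the stalk at }gP\quad\text{with}\quad{}^g(M^\dagger\ot V),
\end{equation}
compatibly with $\frg$ and ${}^gP$. Indeed, both sides are left exact in $M$, and for $M(Z)$ both are the germs of $Z'\ot V$-valued analytic functions on $U_P^-$. Comparing stalks, we see that $\cF^G_P$ is exact and that
\begin{equation}\label{tensor}
\cF^G_P(M,V)=\cF^G_P(M)\ot_{C^\infty(G/P)}i^G_PV.
\end{equation}

\subsection{The dual space}

Let $A=D(\frg,P)\subset D(G)$ be the subring generated by $\frg$ and $D(P)$. For $\delta\in D(P)$ and $x\in\frg$ we have $\delta x=\sum_ix_i(c_i\delta)$, where $\Ad(\gamma)x=\sum_i c_i(\gamma)x_i$. As $PU_P^-$ is open in $G$, it follows that $A=D(P)\ot_{U(\frp)}U(\frg)$. By Lemma \ref{flat}, $A$ is flat over $U(\frg)$, on either side, and $A/\frg A=A/A\frg=D^\infty(P)$.

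Let $N$ be any $A$-module, and let $E$ be a $(\frg,P)$-module or a smooth $P$-representation with trivial $\frg$-action. For $e\in E$ write $\gamma e=\sum_ic_i(\gamma)e_i$, a locally finite sum with $c_i\in C^{an}(P)$. Then $N\ot E$ is an $A$-module under
$$\delta(n\ot e)=\sum_i(c_i\delta)n\ot e_i,\qquad x(n\ot e)=xn\ot e+n\ot xe.$$
Identities involving this construction reduce to the case $N=A$, and then, by density, to Dirac distributions.

Let $M\in\cO^P$. The automorphism $\delta_\gamma\ot m\mapsto\delta_\gamma\ot\gamma m$ of $D(P)\ot M$ carries the relations defining $D(P)\ot_{U(\frp)}M$ onto $D(P)\frp\ot M$. Hence
$$\cA_M:=A\ot_{U(\frg)}M\cong D^\infty(P)\ot M.$$
This is an $(A,D^\infty(P))$-bimodule which is free on the right. For a $D^\infty(P)$-module $E$ and an $A$-module $N$ we get
$$\cA_M\Lot_{D^\infty(P)}E=E\ot M,\qquad\Phi(N):=N\ot_A\cA_M=(N\ot M)_\frg,$$
where $D^\infty(P)$ acts diagonally on the coinvariants. Since $A$ is flat over $U(\frg)$, the $U(\frg)$-flat modules are $\Phi$-acyclic, and the derived functor $\mathbb L\Phi(N)$ has homology $H_j(\frg,N\ot M)$.

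From now on $V$ is admissible of finite length, except in \S\ref{homsec}. It is then strongly admissible \cite[Prop.~2.2]{ST1}. Thus, for a compact open subgroup $H\subset P$, the restriction $V|_H$ is a direct summand of some $C^\infty(H)^k$, and $V'$ is finitely generated and projective over $D^\infty(H)$.

\begin{prop}\label{dual}
We have $D(G)\Lot_A(V'\ot M)=\cF^G_P(M,V)'$, in degree zero.
\end{prop}

\begin{proof}
By Lemma \ref{flat}, $D(G)\Lot_A\cA_M$ is the bimodule $\cB=D(G)\ot_{U(\frg)}M$. Since $G=G_0P$, we have $\cB=\cB_0\ot_{D^\infty(P_0)}D^\infty(P)$ with $\cB_0=\Sol_M(G_0)'$. So the left side is $\cB_0\ot_{D^\infty(P_0)}V'$, in degree zero.

On the other hand $\cF^G_P(M,V)=(\Sol_M(G_0)\ot V)^{P_0}$. The group $P_0$ acts smoothly on $\Sol_M(G_0)$, because the derived action is zero. The pairing $\langle\delta\ot v'\ot m,\varphi\rangle=\delta(v'\circ\varphi(m))$ gives a map
$$\cB_0\ot_{D^\infty(P_0)}V'\longrightarrow\big((\Sol_M(G_0)\ot V)^{P_0}\big)',$$
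functorial in the $P_0$-representation $V$. It is bijective for $C^\infty(P_0)$, hence for direct summands of $C^\infty(P_0)^k$. The pairing is visibly $D(G)$-equivariant.
\end{proof}

In particular $\cF^G_P(M,V)'$ is finitely presented over $D(G_0)$, so that $\cF^G_P(M,V)$ is admissible.

\section{A geometric lemma}

We keep the data of Theorem 3 and put $\Pi=\cF^G_Q(M_2,V_2)$ and $Y=V_1'\ot M_1$. The functor $\Phi$ is formed with $M_1$.

\subsection{Reduction to smooth representations}

\begin{lemma}\label{strict}
Let $C_\bullet$ be a complex of spaces of compact type with continuous differentials. If $H_n(C_\bullet)$ has countable dimension, its quotient topology is the finest locally convex one. If this holds for all $n$, then $H^n(C_\bullet')=H_n(C_\bullet)^*$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the space of cycles. Give an algebraic complement $E$ of the boundaries in $Z_n$ its finest locally convex topology. Then $C_{n+1}/Z_{n+1}\oplus E\to Z_n$ is a continuous bijection of spaces of compact type, hence a topological isomorphism \cite[Prop.~8.8]{S}. The last assertion follows by Hahn--Banach.
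\end{proof}

\begin{prop}\label{algdual}
We have $\Ext^n_G(\Pi,\cF^G_P(M_1,V_1))=\Ext^n_A(Y,\Pi')$. If all the groups $\Ext^n_A(Y,\Pi^*)$ are finite-dimensional, then $\Ext^n_A(Y,\Pi')\to\Ext^n_A(Y,\Pi^*)$ is bijective for all $n$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{dual}. The complex $K[(P/P_0)^{\bullet+1}]\ot V_1'$ resolves $V_1'$. Its terms are countable sums of modules $D^\infty(P)\ot_{D^\infty(H)}V_1'$ with $H$ compact open, so they are countably generated and projective. Adding contractible complexes, we can make them free. Hence $Y$ is resolved by countable sums of copies of $\cA_{M_1}$. As $\cA_{M_1}$ is resolved by finitely generated free $A$-modules, splicing gives a resolution $F_\bullet\to Y$ by countably generated free $A$-modules.

Now $\Pi\ot_AF_\bullet$ is a complex of spaces of compact type. Its continuous dual is $\Hom_A(F_\bullet,\Pi')$ and its algebraic dual is $\Hom_A(F_\bullet,\Pi^*)$. Apply Lemma \ref{strict}.
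\end{proof}

For a compact open subgroup $H\subset P$ let $e_H\in D^\infty(P)$ be its normalized Haar measure. The functor $E\mapsto E^\sm=\bigcup_He_HE$ from $D^\infty(P)$-modules to smooth representations is exact.

A vector fixed by the abstract group $H$ is fixed by $e_H$. To see this, let $\gamma_1,\dots,\gamma_r$ generate $H$ topologically. The ring $D^\infty(H)$ is a product of simple algebras. In each factor but the trivial one, the elements $\gamma_i-1$ generate the unit left ideal. So $1-e_H\in\sum_iD^\infty(H)(\gamma_i-1)$.

\begin{prop}\label{tosmooth}
Let $N$ be an $A$-module such that $P$ acts smoothly on $H_*(\frg,N\ot M_1)$. Then $\mathbb L\Phi(N)^\sm\to\mathbb L\Phi(N)$ is a quasi-isomorphism, and
$$\RHom_A(Y,N^*)=\RHom_P(\mathbb L\Phi(N)^\sm,V_1),$$
the right side being formed among smooth representations.
\end{prop}

\begin{proof}
The first assertion follows from the preceding remarks. The left side is the dual of $N\Lot_AY=\mathbb L\Phi(N)\Lot_{D^\infty(P)}V_1'$. Resolve $\mathbb L\Phi(N)^\sm$ by sums of modules $D^\infty(P)e_H$. These are projective both as $D^\infty(P)$-modules and as smooth representations. By admissibility, $(e_HV_1')^*=V_1^H=\Hom_P(D^\infty(P)e_H,V_1)$, and the formula follows.
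\end{proof}

Let $C_\bullet(\frg,-)$ be the Chevalley--Eilenberg complex. By Cartan's formula every $x\in\frg$ acts on it homotopically trivially. We use an integrated form of this. Let $c$ be a cycle and $x\in\Lie P$. Suppose that $c'=\sum_{k\ge1}x^{k-1}c/k!$ converges, in a topology for which $x$ and the differential are continuous, and that $\exp(x)c=c+xc'$. Then $c'$ is a cycle and
\begin{equation}\label{cartan}
\exp(x)c-c=d(x\wedge c').
\end{equation}
A cycle in $C_j(\frg,\Pi\ot M_1)$ lies in a locally analytic $P$-representation $\Lambda^j\frg\ot\Pi\ot Z$ with $Z\subset M_1$ finite-dimensional. So (\ref{cartan}) applies for all small $x$, and {\it $P$ acts smoothly on $H_*(\frg,\Pi\ot M_1)$}.

\subsection{The homology of the stalks}

Fix $w$ and write $P_w=L_wU_w$, where $U_w$ is the unipotent radical. Put $z=wz_Qw^{-1}$, which is central in $L_w$, and $h=\Ad(w)h_Q\in\frp$. Set
$$N_j=H_j\big(\frg,{}^wM_2^\dagger\ot M_1\big).$$
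Call a $K[z^{\pm1}]$-module {\it uniquely divisible} if every nonzero polynomial in $z$ acts bijectively on it. This property passes to kernels and cokernels. It also passes to tensor products with locally finite modules, as one sees by extending scalars and filtering by eigenlines.

\begin{prop}\label{local}
{\rm a)} The space $E^j_w$ is finite-dimensional, and there is an exact sequence of $P_w$-modules $0\to D_j\to N_j\to(E^j_w)^*\to0$ with $D_j$ uniquely divisible.

{\rm b)} The group $U_w$ acts trivially on $N_j$.

{\rm c)} Let $M_1,M_2$ be algebraic. Then $D_j=0$ and $P_w$ acts trivially on $N_j$. As a complex of $S$-modules, $C_\bullet(\frg,{}^wM_2^\dagger\ot M_1)$ is quasi-isomorphic to a subcomplex with trivial action.
\end{prop}

\begin{proof}
a) For finiteness we may assume $M_1=M(Z)$, so that $E^j_w=H^j(\frp,Z^*\ot{}^wM_2)$. On the standard complex, $h$ is null-homotopic and locally finite with finite-dimensional generalized eigenspaces. Only its generalized kernel contributes. A resolution of $M_1$ by finitely generated free modules then shows that $H_j(\frg,{}^wM_2^*\ot M_1)=(E^j_w)^*$.

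We claim that $M_2^*/M_2^\dagger$ is uniquely divisible for $z_Q$. This quotient is exact in $M_2$, so we may take $M_2=M(Z)$. It is then $Z^*\ot\big(U(\fru_Q^-)^*/U(\fru_Q^-)^\dagger\big)$. Let $x^a$ be a PBW basis of $U(\fru_Q^-)$ built from weight vectors. By (\ref{dagger}), $U(\fru_Q^-)^\dagger$ consists of the forms whose values on $x^a$ grow at most exponentially in $|a|$. The element $z_Q$ multiplies the value on $x^a$ by $p^{k(a)}$, where $|a|\le k(a)\le C|a|$. For a polynomial $f\ne0$ there are $c>0$ and $r$ with $|f(p^k)|=c|p|^{rk}$ for $k\gg0$. The claim follows.

Therefore $D_j:=H_{j+1}(\frg,{}^w(M_2^*/M_2^\dagger)\ot M_1)$ is uniquely divisible. In the long exact sequence, the map $(E^j_w)^*\to D_{j-1}$ goes from a torsion $K[z]$-module to a torsion-free one, so it vanishes.

b) Let $x\in\Lie U_w$. The group $U_w$ lies in the unipotent radical of the parabolic subgroup $P_wU_P$, so some element of $S$ contracts it. It follows that on any finite-dimensional locally analytic $P_w$-representation, $x$ is nilpotent and $\exp(x)$ acts by the exponential series. Indeed the latter holds for small $x$ and is preserved under conjugation by $S$.

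We may thus choose the lattices $\frg_0$ and $M_0\subset{}^wM_2$ in (\ref{dagger}) to be stable under $p^{-2}x$. Then $x$ has norm at most $|p|^2$ on the Banach space of forms bounded on $U_nM_0$, on which $\frg$ acts continuously. Any cycle lies in the tensor product of such a Banach space with a finite-dimensional space on which $x$ is nilpotent. So (\ref{cartan}) applies to $x$. Finally, $U_w=\exp(\Lie U_w)$.

c) Let $M_2^\vee\subset M_2^\dagger$ be the sum of the $\nu_Q$-weight spaces of $M_2^*$. It is exact in $M_2$. For every integer $k$, the operator $h_Q-k$ is bijective on $M_2^*/M_2^\dagger$ and on $M_2^\dagger/M_2^\vee$. This follows as in a), using $|m|_p\ge1/m$ for positive integers $m$. Since $h$ is semisimple on $\Lambda^\bullet\frg\ot M_1$ with integer eigenvalues, it acts bijectively on the two corresponding Chevalley--Eilenberg complexes. These are therefore acyclic.

Hence $D_j=0$, and $N_j$ is computed by $C_\bullet(\frg,{}^wM_2^\vee\ot M_1)$. This is a complex of algebraic representations of the connected group $L_w$, whose Lie algebra acts trivially on the homology. So $L_w$ acts trivially on $N_j$, and the subcomplex of $S$-invariants has the same homology.
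\end{proof}

\subsection{The Bruhat filtration}\label{bruhat}

\begin{proof}[Proof of Theorem 3 a) and b)]
1) Choose $P$-stable open sets $\emptyset=X_0\subset\dots\subset X_r=G/Q$ such that each difference is one orbit $PwQ/Q=P/P_w$. The sections with support in $X_k$ form an $A$-submodule of $\Pi$. The graded piece $\Pi_w$ is a nondegenerate module over $\cR=C_c^\infty(P/P_w)$, and its stalk at the base point is ${}^w(M_2^\dagger\ot V_2)$ by (\ref{stalk}). Put
$$\cE^n_w=\Ext^n_A(Y,\Pi_w^*).$$
The filtration gives a spectral sequence from $\bigoplus_w\cE^n_w$ to $\Ext^n_A(Y,\Pi^*)$. We shall see that the $\cE^n_w$ are finite-dimensional. By Proposition \ref{algdual} the abutment is then the group in the theorem.

Passing to sections with support in $X_k$, and passing to stalks, are exact functors of $C^\infty(G/Q)$-modules. They commute with $\frg$. So $H_j(\frg,\Pi_w\ot M_1)$ is a subquotient of $H_j(\frg,\Pi\ot M_1)$, hence smooth, and its stalk is $N_j\ot{}^wV_2$.

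\vskip6pt
2) We construct a complex $\cK$ of smooth $P_w$-representations, independent of $V_1$ and $V_2$, with the following two properties:
\begin{equation}\label{model}
\mathbb L\Phi(\Pi_w)\cong\cind^P_{P_w}(\cK\ot{}^wV_2),\qquad\cK\cong C_\bullet(\frg,{}^wM_2^\dagger\ot M_1).
\end{equation}
The second isomorphism is in the derived category of the abstract group $P_w$.

Call an {\it $A$-sheaf} an $A$-module $N$ with a nondegenerate $\cR$-module structure such that $\cR\ot N\to N$ is $A$-linear. For example, $\Pi_w$ is one. If a free $A$-module $F$ surjects onto an $A$-sheaf $N$, then $\cR\ot F\to N$ is a surjection of $A$-sheaves, and $\cR\ot F$ is flat over $U(\frg)$. Let $\Pi_w^0$ be $\Pi_w$ for $V_2=\mathbf 1$, and choose a resolution $F_\bullet\to\Pi^0_w$ by $A$-sheaves of this form.

Then $\Phi(F_\bullet)^\sm$ is a complex of nondegenerate $\cR$-modules with compatible smooth $P$-action, that is, of equivariant $\ell$-sheaves on $P/P_w$. By \cite[2.23]{BZ} it equals $\cind^P_{P_w}\cK$, where $\cK$ is its stalk at the base point. We have $\cR$-linear and $P$-equivariant quasi-isomorphisms
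$$C_\bullet(\frg,\Pi_w^0\ot M_1)\longleftarrow{\rm Tot}\,C_\bullet(\frg,F_\bullet\ot M_1)\longrightarrow\Phi(F_\bullet)\longleftarrow\Phi(F_\bullet)^\sm.$$
Taking stalks gives the second isomorphism in (\ref{model}).

For the first, put $\cV=\cind^P_{P_w}{}^wV_2$. Like every nondegenerate $\cR$-module it is flat, and $\Pi_w=\Pi_w^0\ot_\cR\cV$ by (\ref{tensor}). So $F_\bullet\ot_\cR\cV$ resolves $\Pi_w$. Its terms have the form $F\ot\cV$ with $F$ free, so they are $U(\frg)$-flat. Thus $\mathbb L\Phi(\Pi_w)=\Phi(F_\bullet)\ot_\cR\cV$. This is quasi-isomorphic to $\Phi(F_\bullet)^\sm\ot_\cR\cV=\cind^P_{P_w}(\cK\ot{}^wV_2)$.

\vskip6pt
3) Let $\tau$ be a smooth $L_w$-representation, and let $\tilde V_1$ be the smooth dual of $V_1$. Writing $H_i$ for smooth homology, we have
\begin{align*}
\Ext^i_P\big(\cind^P_{P_w}(\tau\ot{}^wV_2),V_1\big)&=H_i\big(P,\cind^P_{P_w}(\tau\ot{}^wV_2\ot\tilde V_1)\big)^*\\
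&=H_i\big(P_w,\delta_w\ot\tau\ot{}^wV_2\ot\tilde V_1\big)^*\\
&=H_i\big(L_w,\tau\ot V_{2,w}\ot(\tilde V_1)_{L_P\cap{}^wU_Q}\big)^*\\
&=\Ext^i_{L_w}(\tau\ot V_{2,w},V_{1,w}).
\end{align*}
The second line is Shapiro's lemma. The third uses the exactness of $U_w$-coinvariants, and the fact that $U_w$ acts on ${}^wV_2\ot\tilde V_1$ through its quotient $(U_P\cap{}^wL_Q)\times(L_P\cap{}^wU_Q)$. The last uses Casselman's pairing \cite[\S4.2]{Cas}.

The Jacquet modules $V_{1,w}$ and $V_{2,w}$ are admissible of finite length. So each is killed by a nonzero polynomial in the central element $z$. If $\tau$ is uniquely divisible, so is $\tau\ot V_{2,w}$, and the groups above vanish. If $\tau$ is finite-dimensional, they are finite-dimensional. Indeed, by Bernstein's noetherianity theorem \cite{Re}, $\tau\ot V_{2,w}$ is resolved by finitely generated projective representations, and $V_{1,w}$ is admissible.

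Proposition \ref{tosmooth} and (\ref{model}) give a spectral sequence
$$\Ext^i_P\big(\cind^P_{P_w}(N_j\ot{}^wV_2),V_1\big)\Longrightarrow\cE^{i+j}_w.$$
By Proposition \ref{local} a), b) and the vanishing just proved, we may replace $N_j$ by $(E^j_w)^*$ on this page. This proves a).

\vskip6pt
4) Let $M_1,M_2$ be algebraic. Let $L_w^0$ be the intersection of the kernels of the characters $|\chi|_L$, $\chi\in X^*(L_w)$. By a theorem of Casselman (see \cite{O1}), inflation is an isomorphism
\begin{equation}\label{casselman}
\Lambda^i(X^*(L_w)\ot K)=H^i(L_w/L_w^0,K)\xrightarrow{\ \sim\ }\Ext^i_{L_w}(\mathbf 1,\mathbf 1)=\Ext^i_{P_w}(\mathbf 1,\mathbf 1).
\end{equation}
Let $\Gamma\subset S$ consist of the values at $p$ of the split central cocharacters of $L_w$. It embeds in $L_w/L_w^0$ with finite index. By (\ref{casselman}), restriction to $\Gamma$ is therefore fully faithful on the triangulated subcategory generated by $\mathbf 1$ in the derived category of smooth $P_w$-representations.

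By Proposition \ref{local} c), $\cK$ lies in this subcategory, and its restriction to $\Gamma$ is isomorphic to the sum of its homology groups. Hence $\cK\cong\bigoplus_j(E^j_w)^*[j]$ with trivial action. Now b) follows from (\ref{model}) and Step 3.
\end{proof}

\begin{rmk}\label{nondeg}
Let $G={\rm SL}_2(L)$, let $P=Q$ be the Borel subgroup and let $M_1=M_2=K$. Let $V_1=V_2$ be the character ${\rm diag}(a,a^{-1})\mapsto|a|_L$. Then $\cE^0_w=K$ for both $w$, while $i^G_PV_1$ is absolutely irreducible. So the first spectral sequence does not degenerate in general.
\end{rmk}

\section{When are the functors $\cF^G_P$ fully faithful?}

\subsection{Homomorphisms}\label{homsec}

\begin{proof}[Proof of Theorem 1]
Put $\Pi=\cF^G_Q(M_2,V_2)$ and $\cH=(\Pi\ot M_1)_\frg$. A finite presentation of $M_1$ exhibits $\cH$ as the cokernel of a continuous map $\Pi^a\to\Pi^b$. By Frobenius reciprocity, $\Hom_G(\Pi,\cF^G_P(M_1,V_1))$ is the space of continuous $P$-maps $\cH\to V_1$. We shall find that $\cH$ has countable dimension, so continuity is automatic by Lemma \ref{strict}.

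\vskip6pt
1) For a standard parabolic subgroup $R\supset P,Q$, let $\sH_R\subset\sH$ consist of the maps whose image is locally finite under $\Lie R$. By \cite[Cor.~2.7]{Fe},
\begin{equation}\label{HR}
\sH_{R(g)}=\bigcap_\alpha\sH_\alpha,\qquad\text{over all $\alpha$ with $P,Q\subset P^\alpha$ and $g\notin P^\alpha$}.
\end{equation}
By Lemma \ref{locfin}, $R$ acts algebraically on the image of any $f\in\sH_R$. The map $f$ is $P$-equivariant, being $\frp$-linear. The image of a $\frg$-map $M_1\to{}^gM_2$ is locally finite under $\Ad(g^{-1})\frp$. So the same lemma shows that $f\mapsto g^{-1}\circ f$ is a bijection $\sH_{R(g)}\to\Hom_\frg(M_1,{}^gM_2)$.

The space $\cH$ is a $C^\infty(G/Q)$-module. For $s=\sum\varphi\ot m\in\cH$ define
$$s(g)\in\Hom(\sH_{R(g)},V_2),\qquad s(g)(f)=\sum\varphi\big(g^{-1}f(m)\big)(g).$$
Then $s\mapsto s(g)$ identifies the stalk of $\cH$ at $gQ$ with $\Hom(\sH_{R(g)},V_2)$. For $g=w$ this is (\ref{stalk}) together with Proposition \ref{local} c). The general case follows by translation, since $(\gamma s)(g)=s(\gamma^{-1}g)$ for $\gamma\in P$.

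\vskip6pt
2) For $f\in\sH_R$, the function $g\mapsto s(g)(f)$ on $R$ is locally analytic and $Q$-equivariant. Its derivatives vanish because $\varphi$ is $\frg$-linear. So it lies in $i^R_QV_2$. Let $\cS$ be the $C^\infty(G/Q)$-module of all families $s(g)\in\Hom(\sH_{R(g)},V_2)$ having this property for all $R$ and all $f\in\sH_R$. We obtain $P$-equivariant maps
$$\cH\longrightarrow\cS\longleftarrow\sH^*\ot i^G_QV_2,$$
the second by restriction of linear forms.

Parabolic subgroups are closed, so $R(g')\supset R(g)$ for $g'$ near $g$. Since $\sH$ is finite-dimensional, an element $s\in\cS$ with $s(g)=0$ therefore vanishes near $gQ$. Thus the stalk of $\cS$ at $gQ$ embeds in $\Hom(\sH_{R(g)},V_2)$. Checking on stalks, we find that the first map is bijective and the second is surjective.

\vskip6pt
3) The kernel of the second map has stalk $\sH_{R(g)}^\perp\ot V_2$. By (\ref{HR}) it equals $\sum_\alpha\sH_\alpha^\perp\ot I_\alpha$, where $I_\alpha\subset i^G_QV_2$ is the space of functions vanishing on $P^\alpha$. Now
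$$\Hom_P(\sH^*\ot i^G_QV_2,V_1)=\sH\ot\sE,$$
and $\sE^\alpha=\Hom_P(i^{P^\alpha}_QV_2,V_1)$ is the annihilator of $I_\alpha$ in $\sE$. So the annihilator of $\sH_\alpha^\perp\ot I_\alpha$ is $\sH_\alpha\ot\sE+\sH\ot\sE^\alpha$. This proves the formula.

Finally let $P=Q$ and $V_1=V_2=V$. The map $\cF^G_P(f,V)$ corresponds to $f\ot{\rm id}$, and ${\rm id}\in\sE^\alpha$ for all $\alpha$. So $\sE=K$ implies full faithfulness. For the converse take $M_1=M_2=K$.
\end{proof}

\subsection{Higher degrees}

\begin{prop}\label{edge}
Let $P=Q$, with arbitrary weights. The source of $c^n$ is isomorphic to $\cE^n_1$, and $c^n$ is the edge map of the spectral sequence of Theorem 3 a). In particular, all $c^n$ are bijective if $\cE^*_w=0$ for all $w\neq1$.
\end{prop}

\begin{proof}
Put $Y_2=V_2'\ot M_2$. Under Proposition \ref{algdual}, $c^n$ is induced by $Y_2\to\Pi'\to\Pi^*$. This map factors through $\Pi_1^*$, where $\Pi_1=M_2^\dagger\ot V_2$ is the quotient of $\Pi$ belonging to the closed orbit. Let $C$ be the cone of $Y_2\to\Pi_1^*$. We must show that
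$$\RHom_A(Y,C)=\RHom_{D^\infty(P)}\big(V_1',\RHom_A(\cA_{M_1},C)\big)$$
vanishes.

The inner complex has cohomology $\Ext^j_\frg(M_1,C)$. We have $\Ext^j_\frg(M_1,Y_2)=E^j_1\ot V_2'$ and $\Ext^j_\frg(M_1,\Pi_1^*)=(N_j\ot V_2)^*$. The map between them is the transpose of the surjection in Proposition \ref{local} a), tensored with $V_2$. Hence $\Ext^j_\frg(M_1,C)=(D_j\ot V_2)^*$. As in Proposition \ref{tosmooth},
$$\Ext^i_{D^\infty(P)}\big(V_1',(D_j\ot V_2)^*\big)=\Ext^i_P(D_j\ot V_2,V_1).$$
This is zero by Step 3 in \S\ref{bruhat}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Here $V_{1,w}=\mathbf 1$ and $V_{2,w}=\delta_w$. The element $z=wz_Qw^{-1}$ acts on $\Lie P/\Lie P_w\subset\Lie G/\Lie{}^wQ$ with eigenvalues $p^{-k}$, $k>0$. So $\delta_w(z)\ne1$, and therefore $\cE_w^*=0$, unless $P\subset{}^wQ$. That inclusion holds only for $w=1$ and $P\subset Q$. In this case $L_w=L_P$ and $\delta_w=\mathbf 1$. Now apply Theorem 3 b), formula (\ref{casselman}) and Proposition \ref{edge}.
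\end{proof}

For the necessity in Theorem 3 c) we show that each double coset can be isolated.

\begin{lemma}\label{isolate}
Let $P=Q$. For every $w$ there are $M_1,M_2\in\cO^P_\alg$ such that $\Ext^*_\frg(M_1,{}^vM_2)\neq0$ for $v=w$ and for no other representative $v$.
\end{lemma}

\begin{proof}
We take $M_2=M(\lambda)$ with $\lambda=-N\det(\fru_P)$ and $N\gg0$. This module is defined over $K$. It suffices to find $M_1$ over a finite extension of $K$ and to restrict scalars. So we may assume that $G$ splits over $K$.

Choose a maximal torus $T\supset S$ and a Borel subgroup inside the minimal parabolic subgroup. Let $W_L\subset W$ be the Weyl groups of $L_P$ and $G$. The representatives $v$ give distinct classes in $W_L\backslash W/W_L$ \cite[\S5]{BT}, and we may regard them as elements of $W$. The weight $\lambda+\rho$ is regular. Choose $y\in W_Lw$ such that $\mu=y\cdot\lambda$ (dot action) is dominant for $L_P$. Let $Z$ be the irreducible $L_P$-module of highest weight $\mu$, and put $M_1=M(Z)$. Then $\Ext^*_\frg(M_1,{}^vM_2)$ is computed by the weight zero part of $\Lambda^\bullet\frp^*\ot Z^*\ot{}^vM_2$.

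Let $v\notin W_LwW_L$. The weights of ${}^vM_2$ pair with $v\nu_P$ to at most $\langle\lambda,\nu_P\rangle$. The weights of $Z$ lie at bounded distance from the convex hull of $W_Lw\lambda$. For $u\notin W_L$ we have $\langle u\lambda-\lambda,\nu_P\rangle\ge N$. So the weights of $Z$ pair with $v\nu_P$ to at least $\langle\lambda,\nu_P\rangle+N-O(1)$. For large $N$ the weight zero does not occur.

Let $v=w$. By the Weyl character and denominator formulas, the Euler characteristic of the relative cohomology $H^*(\frp,\frt;Z^*\ot{}^wM_2)$ is the constant term of
$$\sgn(w)\sum_{x,u\in W_L}\sgn(x)\sgn(u)\,e^{wu\cdot\lambda-xy\cdot\lambda}.$$
This is $\sgn(y)$ times the number of pairs $(x,u)$ with $wu=xy$, so it is nonzero. The lowest nonzero relative cohomology group survives in the Hochschild--Serre spectral sequence for $\frt\subset\frp$. Hence $H^*(\frp,Z^*\ot{}^wM_2)\ne0$.
\end{proof}

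\begin{proof}[Proof of Theorem 3 c)]
Sufficiency follows from b) and Proposition \ref{edge}. Suppose that $\Ext^*_{L_w}(V_{2,w},V_{1,w})\ne0$ for some $w\ne1$, and take $M_1,M_2$ as in Lemma \ref{isolate}. By b), $\cE^*_v$ is nonzero exactly for $v=w$. So all $c^n$ have zero source, while some $c^n$ has nonzero target.
\end{proof}

The following case of non-algebraic weights needs no condition of Liouville type.

\begin{cor}
Let $G$ be split with maximal torus $T=S$ and Borel subgroup $P=Q$, and let $V_1=V_2=\mathbf 1$. Let $\chi$ be a locally analytic character of $T$ with ${}^w\chi\,\chi^{-1}\notin\delta_wX^*(T)$ for all $w\ne1$. If all eigencharacters of $T$ on $M_1,M_2\in\cO^P$ lie in $\chi X^*(T)$, then all $c^n$ are bijective.
\end{cor}

\begin{proof}
Resolving $M_1$ by modules $M(Z)$, we see that the eigencharacters of $T$ on $E^j_w$ lie in ${}^w\chi\,\chi^{-1}X^*(T)$. For $w\ne1$ none of them is $\delta_w$. So $\cE^*_w=0$ by Theorem 3 a), and Proposition \ref{edge} applies.
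\end{proof}

\section{Applications}

\subsection{The essential image is closed under extensions}

Let $\cO^P_{\rm ext}\subset\cO^P$ consist of the successive extensions of objects of $\cO^P_\alg$. For split $G$ it contains the lifts constructed by Agrawal and Strauch \cite{AgS} by means of logarithms.

\begin{cor}\label{extclosed}
The functor $\cF^G_P$ is fully faithful on $\cO^P_{\rm ext}$. Its essential image is closed under extensions of admissible locally analytic representations.
\end{cor}

\begin{proof}
By Theorem 2 and the five lemma, all $c^n$ are bijective for $M_1,M_2\in\cO^P_{\rm ext}$. So the dual of an extension of $\cF^G_P(M_2)$ by $\cF^G_P(M_1)$ is $D(G)\ot_AE$, for an extension of $A$-modules $0\to M_2\to E\to M_1\to0$. It remains to see that $E\in\cO^P$.

Let $E_k\subset E$ be the subspace killed by $\fru_P^k$. Then $E=\bigcup_kE_k$. Each $E_k$ is a $D(P)$-submodule, since $\fru_PD(P)=D(P)\fru_P$. It is finite-dimensional, since the $\fru_P$-invariants of objects of $\cO^P_\alg$ are. As an extension of two finite-dimensional locally analytic representations, $E_k$ is coadmissible over $D(P_0)$ \cite[Lemme 2.1.1]{Br2}. Hence it is a locally analytic representation \cite{ST2}.
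\end{proof}

\subsection{Irreducibility for all primes}

Let $M$ and $V$ be as in Theorem 4, and put $\Pi=\cF^G_P(M,V)$. Since $M$ is absolutely simple, $M=\bigoplus_{d\ge0}M[d]$, where $h_P$ acts on the finite-dimensional space $M[d]$ by $a-d$, for some $a\in K$.

Let $\frg_0\subset\Lie G$ be a $G_0$-stable Lie lattice which is the sum of its $S$-weight spaces. A multiple of the Moy--Prasad lattice at the point fixed by $G_0$ will do. For large $n$, $G_n=\exp(p^n\frg_0)$ is an open normal subgroup of $G_0$. Let $\hat U_n$ be the completion of $U(\frg)$ for the lattice $U_n$ of (\ref{dagger}). It is a noetherian Banach algebra, so submodules of finitely generated $\hat U_n$-modules are closed. Let $M_0$ be a lattice in $M[0]$. Then $\hat M_n=\hat U_n\ot_{U(\frg)}M$ is the completion of $M$ for the lattice $U_nM_0$.

\begin{lemma}\label{banach}
{\rm a)} For $n\gg0$, $\hat M_n$ is a simple $\hat U_n$-module with endomorphism ring $K$, and its $h_P$-finite vectors form $M$.

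{\rm b)} Let $\Sigma\subset G_0\setminus P$ be compact. For $n\gg0$ we have $\hat M_n\not\cong{}^g\hat M_n$ for all $g\in\Sigma$.
\end{lemma}

\begin{proof}
a) This is the weight argument of F\'eaux de Lacroix \cite{F}. For large $n$, the PBW theorem gives $U_nM_0\cap M[0]=M_0$. So the seminorm on $M$ is nonzero, and by simplicity it is a norm. As the lattice is graded, $\hat M_n$ is the orthogonal completed sum of the $M[d]$. Its $h_P$-finite vectors thus form $M$.

For a polynomial $f$, the norm of $f(a-h_P)$ is at most $\sup_{\mathbb Z_p}|f|$. Approximate the characteristic functions of small balls in $\mathbb Z_p$ by polynomials. We see that a closed $h_P$-stable subspace contains the components of each of its elements. So a nonzero submodule meets $M$, hence contains $M$, hence is $\hat M_n$. An endomorphism preserves $M$ and is therefore a scalar.

b) Fix $n_0$ as in a), and let $g=\gamma_1w\gamma_2\in\Sigma$ with $\gamma_i\in P$ and $w$ normalizing $S$. For $n\gg n_0$ the action of $\gamma_2$ on $M$ extends to a continuous map $\hat M_n\to\hat M_{n_0}$, which is injective by a). Suppose that $f:M\to{}^g\hat M_n$ is a nonzero $\frg$-map. Then $\gamma_2f\gamma_1:M\to{}^w\hat M_{n_0}$ is a nonzero $\frg$-map. Since $\Ad(w)h_P\in\Lie S$ is locally finite on $M$, its image consists of $h_P$-finite vectors. So $M\cong{}^wM$. By Lemma \ref{locfin} and the maximality of $P$ we get $w\in P$, a contradiction.

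Thus every $g\in\Sigma$ lies in one of the sets $\Sigma_n=\{g\in G_0\mid\Hom_\frg(M,{}^g\hat M_n)=0\}$. These increase with $n$, because $\hat M_{n+1}\to\hat M_n$ is injective. They are open, because $G_{n+2}$ acts on $\hat U_n$ by inner automorphisms. By compactness, $\Sigma\subset\Sigma_n$ for $n\gg0$.
\end{proof}

Let $x_1,\dots,x_r$ be a basis of $\frg_0$. We use the coordinates $g\exp(t_1x_1)\cdots\exp(t_rx_r)$, with $t_i\in p^nO_L$, on a coset $gG_n\subset G_0$. Say that $\varphi\in\Pi$ has {\it level $n$} if, for $m\in M_0$, the function $\varphi(m)$ is given on each such coset by a power series which converges on the closed polydisc and has coefficients in a finite-dimensional subspace of $V$. Every element of $\Pi$ has level $n$ for $n\gg0$. The elements of level $n$ are stable under $\frg$ and $G_0$. For each of them and each $g\in G_0$, the map $\varphi_g:M\to V$ extends continuously to $\hat M_n$.

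Let $g_1,\dots,g_k\in G_0$ represent $G_{n+2}\backslash G_0/P_0$, and put $\Omega_i=G_{n+2}g_iP/P$. We claim that for $\lambda\in\Pi'$ there are $\lambda_i\in\hat M_n\ot V'$ such that
\begin{equation}\label{taylor}
\lambda(1_{\Omega_i}\varphi)=\langle\lambda_i,\varphi_{g_i}\rangle\qquad\text{for all $\varphi$ of level $n$}.
\end{equation}
By the proof of Proposition \ref{dual} we may assume that $\lambda(\varphi)=\delta(v'\circ\varphi(m))$ with $\delta\in D(G_0)$. By Taylor's formula, the coset $gG_{n+2}$ contributes $v'(\varphi_g(u_gm))$, where
$$u_g=\sum_b\delta\big(1_{gG_{n+2}}\,t^b\big)\,x^b/b!\,.$$
This series converges in $\hat U_n$, since $|\delta(1_{gG_{n+2}}t^b)|\le C|p|^{(n+2)|b|}$. The cosets above $\Omega_i$ have representatives $g_i\gamma$ with $\gamma\in P_0$, and $\varphi_{g_i\gamma}=\gamma^{-1}\varphi_{g_i}\gamma$. As $P_0$ acts continuously on $\hat M_n$, the claim follows.

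We regard $\lambda_i$ as an element of the $\hat U_n$-module ${}^{g_i}\hat M_n\ot V'$. Then replacing $\varphi$ by $x\varphi$ in (\ref{taylor}), for $x\in\frg$, amounts to replacing $\lambda_i$ by $-x\lambda_i$.

\begin{proof}[Proof of Theorem 4]
The representation $\Pi$ is nonzero by (\ref{stalk}) and Lemma \ref{banach} a). Let $\Pi_0\neq0$ be a closed subrepresentation, and let $\lambda\in\Pi'$ vanish on $\Pi_0$.

\vskip6pt
1) We show that $1_\Omega f\in\Pi_0$ for every $f\in\Pi_0$ and every compact open $\Omega\subset G/P$. Let $\tilde\Omega\subset G_0$ be the preimage of $\Omega$. The set $\Sigma=\tilde\Omega^{-1}(G_0\setminus\tilde\Omega)$ is compact and disjoint from $P$. Choose $n$ so large that $f$ has level $n$, that $\Omega$ is $G_n$-stable, and that Lemma \ref{banach} applies.

The linear form $(\mu_i)\mapsto\sum_i\langle\mu_i,f_{g_i}\rangle$ on $\bigoplus_i{}^{g_i}\hat M_n\ot V'$ vanishes on $U(\frg)\cdot(\lambda_i)$. By continuity it vanishes on the $\hat U_n$-submodule generated by $(\lambda_i)$. The ambient module is semisimple. By Lemma \ref{banach} b), the simple modules occurring for $g_i\in\tilde\Omega$ are not isomorphic to those occurring for $g_i\notin\tilde\Omega$. So this submodule contains $(1_{\tilde\Omega}(g_i)\lambda_i)$. By (\ref{taylor}) we get $\lambda(1_\Omega f)=0$. As $\lambda$ was arbitrary, $1_\Omega f\in\Pi_0$ by Hahn--Banach.

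\vskip6pt
2) The subspace $\sum_{f\in\Pi_0}f_1(M)$ of $V$ is nonzero and $P$-stable, so it is $V$. Let $\varphi\in\Pi$. All the maps $\varphi_g$, $g\in G_0$, take values in one finite-dimensional subspace $V_0\subset V$. Choose finitely many $f^{(l)}\in\Pi_0$ with $V_0\subset\sum_lf^{(l)}_1(M)$. Choose $n$ so large that $\varphi$ and the $f^{(l)}$ have level $n$ and that Lemma \ref{banach} a) applies.

By that lemma, the submodule generated by $\lambda_i$ is ${}^{g_i}\hat M_n\ot V_i'$ for a subspace $V_i'\subset V'$. By Step 1, $\lambda$ vanishes on $1_{\Omega_i}U(\frg)g_if^{(l)}$. So by (\ref{taylor}) this submodule is killed by $(g_if^{(l)})_{g_i}=f^{(l)}_1$. Hence $V_i'$ annihilates $V_0$, and
$$\lambda(\varphi)=\sum_i\langle\lambda_i,\varphi_{g_i}\rangle=0.$$
Thus $\lambda=0$ and $\Pi_0=\Pi$.
\end{proof}

\end{document}
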